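\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title[The ring of generalized Appell functions]{The ring of generalized Appell functions and a converse to Zwegers' theorem}
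\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the ring of generalized Appell functions, for all lattices and any number of independent denominators. The main result is a converse to Zwegers' modularity theorem in every depth: a mock Jacobi form whose shadows depend on the elliptic variables is a linear combination of completed Appell functions, with Jacobi forms as coefficients. We give an explicit basis indexed by words, and a symbol which governs all identities between Appell functions. We also express the indefinite theta functions of cubical cones, in any signature, through Appell functions. The elliptic variable is essential. Without it the converse theorem fails, and in depth three there are identities which do not come from partial fractions and changes of variables.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$ for $\tau\in\HH$. The series
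\[
\sum_{k\in\Z}\frac{q^{k^2/2}e(kv)}{1-e(u)q^k}
\]
goes back to Appell \cite{Ap}. Zwegers \cite{Zw} proved that, suitably normalized, it transforms as a Jacobi form once a non-holomorphic term is added, and so explained Ramanujan's mock theta functions. The added term is controlled by a unary theta function, the shadow. Conversely, every such shadow comes from an Appell function. In this sense one series accounts for all mock theta functions and for their Jacobi analogues \cite{BRR,Za}.

Characters of affine Lie superalgebras \cite{KW} and generating functions for sheaves of higher rank on $\mathbb P^2$ \cite{Ma} require several denominators. They are built from
\begin{equation}\label{eq:A}
\sum_{k\in\Lambda}\frac{q^{k^2/2}e(k\cdot v)}{\prod_{j=1}^d\left(1-e(u_j)q^{m_j\cdot k}\right)},
\end{equation}
where $\Lambda$ is a positive definite rational lattice and $m_1,\dots,m_d\in\Lambda\otimes\Q$ are linearly independent. Bringmann, Manschot and Rolen \cite{BMR} proved three identities of this kind for the lattice $\operatorname A_2$, predicted by the blow-up formula. They pointed out that the general structure of the functions \eqref{eq:A} was not known.

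Their modular behavior has since been settled. Indefinite theta functions of any signature were completed in \cite{ABMP,FK,Na}, and the functions \eqref{eq:A} for general lattices by Chattopadhyaya and Manschot \cite{CM1,CM2}. They are mock Jacobi forms of \emph{higher depth}, a notion from unpublished work of Zagier and Zwegers: the antiholomorphic derivative of a form of depth $d$ involves forms of depth $d-1$.

Two structural questions remain. Which forms of higher depth are Appell functions, and which identities hold between Appell functions? The closest results we know on the first question are the decomposition theorems of Bringmann, Raum and Richter \cite{BRR} in depth one, and of Westerholt-Raum \cite{We} for forms of product type. In this paper we treat both questions in every depth.

\subsection*{Statement of results}
Let $z\in\C^n$ with $n\ge0$, and put $\tau_2:=\im\tau$. Suppose that a smooth function $F(\tau,z)$ transforms under some congruence subgroup like a Jacobi form of weight $\kappa\in\frac12\Z$ and index $Q$, a rational quadratic form. We call $F$ \emph{moderate} if its norm $\tau_2^{\kappa/2}e^{-2\pi Q(\im z)/\tau_2}|F|$ is bounded by a power of $\tau_2+\tau_2^{-1}$. A \emph{Jacobi function} is a moderate function divided by a nonzero holomorphic one. A \emph{Jacobi form} is a meromorphic Jacobi function. For $n=0$ we say ``modular'' in place of ``Jacobi''.

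For a rational vector space $V$, let $S(V)$ be the space of functions $V\to\C$ which are supported on a lattice and periodic under a lattice. Given a line $L=\sqrt r\,\Q\subset\R$ with $r\in\Q_{>0}$, a vector $\ell\in L^n$ and $\varphi\in S(L)$, put $\zeta:=\ell\cdot z$, $b:=\im\zeta/\tau_2$ and
\begin{equation}\label{eq:letter}
\omega_{\ell,\varphi}:=\frac{i\,e^{-2\pi\tau_2b^2}}{\sqrt{2\tau_2}}\sum_{x\in L}\varphi(x)\,\overline{q^{x^2/2}e(x\zeta)}\,\big((x-b)\,d\bar\tau+2\,d\bar\zeta\big).
\end{equation}
These are the shadows which occur in \cite{Zw}. We call them \emph{letters}, and denote their span by $\Omega$. A letter is \emph{nonconstant} if $\ell\ne0$. It is \emph{moving} if $\ell_n\neq0$, and \emph{fixed} otherwise.

A \emph{mock Jacobi form} of depth $0$ is a Jacobi form. A mock Jacobi form of depth at most $d$ is a Jacobi function $F$ with
\begin{equation}\label{eq:mock}
\db F=\sum_a\omega_aF_a .
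\end{equation}
Here the sum is finite, the $\omega_a$ are letters, the $F_a$ have depth at most $d-1$, and each term has the weight and index of $F$. Thus the name refers to the completed function. Equations of this shape are what $S$-duality predicts for the refined Vafa--Witten invariants of $\mathbb P^2$ \cite{AMP}. Let $\cJ_n\subset\cM_n$ be the rings of Jacobi forms and of mock Jacobi forms, graded by weight and index.

Choose a basis of $\Omega$ consisting of letters. To each word $w$ of length $d$ in the moving basis letters we attach, in \eqref{eq:muw}, an explicit function $\mu_w$ with completion $\wh\mu_w$. Up to terms with fewer denominators, $\mu_w$ is a combination of the \emph{chain functions}
\begin{equation}\label{eq:chain}
\sum_{k\in\Z^d}\frac{q^{(r_1k_1^2+\dots+r_dk_d^2)/2}\,e(k_1v_1+\dots+k_dv_d)}{(1-e(u_1)q^{k_1-k_2})\cdots(1-e(u_{d-1})q^{k_{d-1}-k_d})(1-e(u_d)q^{k_d})},\qquad r_j\in\Q_{>0}.
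\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] The ring $\cM_n$ is a free module over $\cJ_n\cM_{n-1}$ with basis $\{\wh\mu_w\}$. It is the polynomial ring on those $\wh\mu_w$ for which $w$ is a Lyndon word.
\item[(ii)] If $F\in\cM_n$ satisfies \eqref{eq:mock} with moving letters $\omega_a$, then $F=\sum_wJ_w\wh\mu_w$ with unique Jacobi forms $J_w$.
\item[(iii)] If $F\in\cM_n$ satisfies \eqref{eq:mock} with nonconstant letters $\omega_a$, then $F$ is a linear combination of completed Appell functions, with Jacobi forms as coefficients.
\end{enumerate}
\end{theorem}

In (ii) and (iii) the $F_a$ may be arbitrary mock Jacobi forms. Our second result shows that in one variable the restriction to theta shadows can be removed from (i). For a holomorphic Jacobi form $g$ of weight $\kappa$ and index $m>0$, put $g^*:=\tau_2^\kappa e^{-4\pi m(\im z)^2/\tau_2}\,\overline g$. A Jacobi function $F$ has \emph{elliptic depth} $0$ if it is meromorphic in $z$. It has elliptic depth at most $d$ if $\tau_2\partial_{\bar z}F$ is a finite homogeneous sum $\sum g_a^*F_a$, with $F_a$ of elliptic depth at most $d-1$. Nothing is assumed about $\partial_{\bar\tau}F$.

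\begin{theorem}\label{thm:general}
Let $n=1$. Every Jacobi function $F$ of finite elliptic depth is uniquely a finite sum $\sum_wG_w\wh\mu_w$, where the $G_w$ are Jacobi functions meromorphic in $z$. If \eqref{eq:mock} holds with nonconstant letters and with $F_a$ of finite elliptic depth, then the $G_w$ are Jacobi forms.
\end{theorem}

We turn to identities between the meromorphic functions themselves. An \emph{Appell function in $n$ variables} arises from \eqref{eq:A} by substituting rational linear combinations of $1,\tau,z_1,\dots,z_n$ for the $u_j$ and for the coordinates of $v$, so that no denominator vanishes identically. Let $\F_n$ be the field generated by the Jacobi forms and the monomials $q^\alpha e(\beta\cdot z)$ with $\alpha,\beta$ rational. Let $\cA_n^d$ be the $\F_n$-span of the Appell functions with at most $d$ denominators, and put $\cA_n:=\bigcup_d\cA_n^d$. The identities of \cite{BMR} are relations in $\cA_1^2$.

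To an Appell function with $d$ denominators we attach in \eqref{eq:top} a \emph{symbol} in $\F_n\otimes\Omega^{\otimes d}$. It is a finite sum over the $d!$ orderings of the denominators.

\begin{theorem}\label{thm:id}
Let $n\ge0$.
\begin{enumerate}
\item[(i)] The symbol defines an $\F_n$-linear map $\cA_n^d\to\F_n\otimes\Omega^{\otimes d}$ whose kernel is exactly $\cA_n^{d-1}$.
\item[(ii)] The ring $\cA_n$ is a polynomial ring over $\F_n$.
\item[(iii)] For $n\ge1$, it is a free module over $\F_n\cA_{n-1}$ with basis $\{\mu_w\}$.
\end{enumerate}
\end{theorem}

Hickerson and Mortenson \cite{HM} wrote Hecke-type double sums in terms of the classical Appell function. We show that such expressions exist in every signature. Let $U$ be a rational quadratic space of signature $(d_+,d)$ with $d_+\ge1$. Let $c_j,c_j'\in U$, $1\le j\le d$, be in \emph{good position} \cite{FK}: the vectors $(1-s_j)c_j+s_jc_j'$ span a negative definite $d$-plane for all $s\in[0,1]^d$. For $\varphi\in S(U)$ and any linear map $\iota:\Q^n\to U$, put
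\begin{equation}\label{eq:Theta}
\Theta(\tau,z):=\sum_{x\in U}\varphi(x)\prod_{j=1}^d\big(\sgn(c_j'\cdot x)-\sgn(c_j\cdot x)\big)\,q^{x^2/2}e(x\cdot\iota z).
\end{equation}

\begin{theorem}\label{thm:theta}
Let $n\ge0$. Every indefinite theta function \eqref{eq:Theta} lies in $\cA_n^d$. The space $\cA_n^d$ is spanned over $\F_n$ by the chain functions \eqref{eq:chain} with at most $d$ denominators.
\end{theorem}

Our last result concerns $n=0$. Modulo $\cA_0^{d-1}$, three kinds of relations between Appell functions are evident. They come from splitting the sum into residue classes, from isometric changes of variables, and from partial fractions. We call their consequences \emph{elementary}; the precise definition is \eqref{eq:H}.

\begin{theorem}\label{thm:const}
Let $n=0$.
\begin{enumerate}
\item[(i)] A mock modular form is a combination of completed Appell functions if and only if it is the value at $z=0$ of a one-variable form as in Theorem \ref{thm:main} (ii) which, with all its iterated shadows, is defined there.
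\item[(ii)] There is a mock modular form of depth three which is not such a combination, although all the $F_a$ in \eqref{eq:mock} are.
\item[(iii)] Modulo $\cA_0^{d-1}$, all relations in $\cA_0^d$ are elementary if $d\le2$. This is false for $d=3$.
\end{enumerate}
\end{theorem}

We do not treat linearly dependent vectors $m_j$, or Taylor coefficients in $z$.

The method is modeled on the theory of polylogarithms. Theorem \ref{thm:main} (i) is the analogue of the decomposition into hyperlogarithms \cite{Br}. The cones behind \eqref{eq:chain} are Schl\"afli's orthoschemes. The use of the Steinberg module comes from scissors congruence \cite{Du}; see also \cite{CRR}. The key new observation is Lemma \ref{lem:chain}: of the $d!$ terms in the symbol of a chain function, exactly one consists of moving letters.

The paper is organized as follows. In Section 2 we show that iterated shadows are well defined and compute them for Appell functions. The theorems are proved in Section 3.

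\section{Preliminaries}

\subsection{Iterated Eichler integrals}
Let $h_a$ be finitely many linearly independent cusp forms on a congruence subgroup. For words $w$ in the indices $a$ and for $\tau,t\in\HH$, define
\[
R_\emptyset:=1,\qquad R_{aw}(\tau,t):=\int_{i\infty}^t\frac{-i\,h_a(t')}{\sqrt{-i(\tau+t')}}\,R_w(\tau,t')\,dt'.
\]
Fix $r\in\Q$ and put $P_w(s):=R_w(-s,r)$, integrating along the vertical line. This function is holomorphic on the slit plane $\C\setminus(r+i[0,\infty))$ and bounded for $\re s\ge r+1$. Let $\cO$ be the ring of functions on the slit plane given by everywhere convergent Laurent series in $(i(s-r))^{-1/2}$ with finite principal part. Continuation across the slit changes the sign of the square root, and so defines an involution $g\mapsto g^\dagger$ of $\cO$.

\begin{lemma}\label{lem:ind}
Let $g_j\in\cO$ be linearly independent over $\C$. Let $f_{j,w}$ be finitely many meromorphic functions on the lower half-plane with a common real period. If $\sum_{j,w}g_jf_{j,w}P_w=0$, then all $f_{j,w}$ vanish.
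\end{lemma}

\begin{proof}
By Carlson's theorem, a holomorphic function of polynomial growth on a right half-plane is zero if it vanishes on a horizontal arithmetic progression. Hence a relation as in the lemma remains true when the periodic functions are replaced by their values at any one point $s_0$. It therefore suffices to show that the $P_w$ are linearly independent over $\cO$.

Let $T$ be the free associative algebra on the indices $a$, modulo all words longer than those which occur. Put $P:=\sum_wP_w\,w$, and let $\varepsilon$ be the automorphism $a\mapsto-a$ of $T$. Let $\mathcal N$ be the space of linear maps $\lambda:T\to\cO$ with $\sum_w\lambda(w)P_w=0$.

Continue $P$ across the slit from left to right, pushing the path of integration ahead of $s$. The new path comes down from $i\infty$ to the right of $s$, passes below $s$, returns to $i\infty$, and then runs straight down to $r$. On the last part the square root has changed sign. So the continuation is $\varepsilon(P(s))\Psi(s)$, where $\Psi(s)\in T$ collects the iterated integrals along the loop around $s$.

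The function $\Psi$ is periodic and tends to $1$ as $s\to i\infty$. If $h_a(t)=\sum_\nu h_{a,\nu}e(\nu t)$, then the coefficient of $a$ in $\Psi(s)$ is a nonzero multiple of
\[
\int_0^\infty h_a(s+iy)\frac{dy}{\sqrt y}=\sum_\nu\frac{h_{a,\nu}}{\sqrt{2\nu}}\,e(\nu s).
\]
These functions are linearly independent. Hence the values $\Psi(s_0)$ generate the algebra $T$.

Let $\lambda\in\mathcal N$. We continue the corresponding relation across the slit, and then freeze the periodic factor $\Psi$ at $s_0$. This shows that $x\mapsto\lambda(\varepsilon(x)\Psi(s_0))^\dagger$ lies in $\mathcal N$. Letting $s_0\to i\infty$, we see that $\mathcal N$ is stable under $\lambda\mapsto(\lambda\circ\varepsilon)^\dagger$. Composing the two operations, $x\mapsto\lambda(x\Psi(s_0))$ lies in $\mathcal N$. So does $x\mapsto\lambda(xw)$, for every word $w$.

If $\lambda\ne0$, take a longest word $w$ with $\lambda(w)\neq0$. The resulting relation reads $\lambda(w)P_\emptyset=0$, a contradiction.
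\end{proof}

\subsection{Shadows and holomorphic parts}
We have $\omega_{-\ell,\varphi(-\,\cdot)}=-\omega_{\ell,\varphi}$. For each line $L$ and each pair $\pm\ell$, choose a representative with $\ell_n\ge0$. Then choose a basis of $S(L)$, or of its odd part if $\ell=0$. We call the resulting letters $\omega_a$ the \emph{basis letters}. A statement holds for \emph{generic} $z$ if it holds for all $z\in\Q^n$ outside a proper analytic subset of $\R^n$.

At $z\in\Q^n$, and with $t=-\bar\tau$, the letter $\omega_{\ell,\varphi}$ restricts to
\[
\frac{-i\,h(t)\,dt}{\sqrt{-i(\tau+t)}},\qquad h(t):=\sum_{x\in L}x\,\varphi(x)\,e(-x\,\ell\cdot z)\,e(x^2t/2).
\]
Here $h$ is a cusp form of weight $3/2$. \emph{Finitely many basis letters give linearly independent forms $h$ for generic $z$.} Indeed, distinct lines $L$ give disjoint sets of exponents. For a single line, a relation says that
\[
\sum_\ell\big(\varphi_\ell(x)e(-x\,\ell\cdot z)-\varphi_\ell(-x)e(x\,\ell\cdot z)\big)=0\qquad(x\ne0).
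\]
Let $x$ run through a progression whose step $x_1$ is a common period of the $\varphi_\ell$. For generic $z$, the numbers $e(\pm x_1\ell\cdot z)$ with $\ell\ne0$ are distinct and different from $1$. Vandermonde's determinant then gives $\varphi_\ell=0$ for all $\ell$. In particular the basis letters form a basis of $\Omega$.

Let $F$ be a mock Jacobi form. By definition there are forms $F_w$, almost all zero, with $F_\emptyset=F$ and $\db F_w=\sum_a\omega_aF_{wa}$, the sum running over basis letters. If $n=0$, descending induction on the length of $w$ gives periodic meromorphic functions $f_w$ with
\begin{equation}\label{eq:expand}
F_w(\tau)=\sum_{w'}f_{ww'}(\tau)R_{w'}(\tau,-\bar\tau).
\end{equation}
Replacing $-\bar\tau$ by $t$ gives the unique meromorphic extension $F(\tau,t)$ of $F$ to $\HH^2$. The \emph{holomorphic part} of $F$ is
\[
F^+(\tau):=\lim_{t\to i\infty}F(\tau,t)=f_\emptyset(\tau).
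\]

\begin{proposition}\label{prop:unique}
\begin{enumerate}
\item[(i)] For every $n$, the forms $F_w$ are determined by $F$.
\item[(ii)] Let $F^{(j)}\in\cM_0$ have weight $\kappa_j$, let $\alpha_j\in\Q$, and suppose that the pairs $(\alpha_j,\kappa_j)$ are distinct. If $\sum_jq^{\alpha_j}(F^{(j)})^+=0$, then all $F^{(j)}$ vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We must show that $F=0$ forces $F_w=0$. If $n=0$, let $t\to r$ in $F(\tau,t)=0$. Lemma \ref{lem:ind} gives $f_w=0$ for all $w$. For general $n$, it follows that all $F_w$ vanish at generic $z$. A nonzero $F_w$ with $w$ of maximal length would be meromorphic, so there is none.

(ii) Choose $\gamma$ in a common congruence subgroup with $\gamma^{-1}\infty=-r$ finite. The transformation law under $\gamma$ extends to $\HH^2$. As $t\to r$ vertically, $-\gamma(-t)$ tends to $i\infty$. Therefore
\[
(F^{(j)})^+(\gamma\tau)=C_j(\tau+r)^{\kappa_j}\sum_wf^{(j)}_w(\tau)P_w(-\tau),\qquad C_j\neq0.
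\]
As functions of $s=-\tau$, the $e(\alpha_j\gamma\tau)(\tau+r)^{\kappa_j}$ are linearly independent elements of $\cO$. Lemma \ref{lem:ind} gives $f^{(j)}_w=0$.
\end{proof}

We call the $F_w$ the \emph{iterated shadows} of $F$. By (i), the maps $X_a:F\mapsto F_a$ are well-defined derivations of $\cM_n$. Put
\[
\Delta_pF:=\sum_{w=a_1\dots a_p}\omega_{a_1}\otimes\dots\otimes\omega_{a_p}\otimes F_w\ \in\ \Omega^{\otimes p}\otimes\cM_n .
\]

\subsection{Completed Appell functions}
Let $V$ be a positive definite rational space with a basis $c=(c_1,\dots,c_d)$ and dual basis $m_1,\dots,m_d$. Let $\Phi\in S(V\times V)$. For $\zeta,v\in V_\C$, put $u:=v-\zeta$ and $b:=\im\zeta/\tau_2$. Define
\[
K_k(x):=\prod_{j=1}^d\Big(\sgn(c_j\cdot x)+\sgn\big(m_j\cdot\im(k\tau+u)\big)\Big),\qquad G(x):=(2\tau_2)^{d/2}e^{-2\pi\tau_2x^2},
\]
and
\begin{equation}\label{eq:hatA}
\wh A:=\sum_{k,x\in V}\Phi(k,x)\,(K_k*G)(x+b)\,q^{k^2/2}e(k\cdot v)\,e\big(x\cdot(k\tau+u)\big).
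\end{equation}
The series converges absolutely if no $m_j\cdot\im(k\tau+u)$ vanishes on the support of $\Phi$. Put
\[
f_c(s):=\frac{|\det(m_1,\dots,m_d)|}{\prod_j(m_j\cdot s)}.
\]
For $\im s=\im(k\tau+u)$ we have
\[
\int_{V_\R}(K_k*G)(x+b)\,e(x\cdot s)\,dx=(i/\pi)^df_c(s)\,e(-b\cdot s)\,e^{-\pi s^2/2\tau_2}.
\]
Apply Poisson summation in $x$, and let $\widetilde\Phi\in S(V\times V)$ be the corresponding partial Fourier transform of $\Phi$. With $\lambda:=k\tau+l$ and $u':=v+\zeta$, we obtain
\begin{equation}\label{eq:poisson}
\wh A=\Big(\frac i\pi\Big)^de^{-\pi i\frac{u\cdot\im u'}{\tau_2}}\sum_{k,l}\widetilde\Phi(k,l)\,e^{-\pi ik\cdot l}f_c(\lambda+u)\,e^{-\pi\frac{|\lambda+u|^2}{2\tau_2}+\pi i\frac{\im(\lambda\cdot\overline{u'})}{\tau_2}} .
\end{equation}
For $d=1$, formulas of this kind are due to Eguchi and Sugawara \cite{ES}.

From now on, $\zeta$ and $v$ are the images of $z$ under linear maps $\Q^n\to V$. We call the data \emph{admissible} if no factor $m_j\cdot(\lambda+u)$ with $\widetilde\Phi(k,l)\ne0$ vanishes identically in $(\tau,z)$. Then \eqref{eq:poisson} defines a \emph{completed Appell function} of dimension $d$. Let $\wh\cA_n$ be the $\cJ_n$-span of these functions. It is a ring, since orthogonal sums of data give products.

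A \emph{frame} is an ordered orthonormal basis of $V_\R$ whose vectors span rational lines. It identifies $V$ with a sum $L_1\oplus\dots\oplus L_d$ of lines in $\R$, and $\zeta$ with $(\ell_1\cdot z,\dots,\ell_d\cdot z)$. It thus defines a linear map
\[
S(V)\to\Omega^{\otimes d},\qquad\varphi_1\otimes\dots\otimes\varphi_d\mapsto\omega_{\ell_1,\varphi_1}\otimes\dots\otimes\omega_{\ell_d,\varphi_d}.
\]
Let $\sigma(c,\zeta,\varphi)$ be the sum of the images of $\varphi$ for the $d!$ frames obtained from the orderings of $c$ by the Gram--Schmidt process. Let $I_d\subset\Omega^{\otimes d}$ be the span of all these tensors. Finally, put $\theta_\psi(v):=\sum_y\psi(y)q^{y^2/2}e(y\cdot v)$.

The next proposition is essentially known \cite{CM1,CM2}. We include a proof for the present normalization.

\begin{proposition}\label{prop:shadow}
The function $\wh A$ is a mock Jacobi form of weight $d$, index $(v^2-\zeta^2)/2$ and depth at most $d$. We have $\Delta_p\wh A\in I_p\otimes\wh\cA_n$ for all $p$. If $\Phi(k,x)=\sum_\nu\varphi_\nu(x)\psi_\nu(k+x)$, then
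\begin{equation}\label{eq:top}
\Delta_d\wh A=\sum_\nu\sigma(c,\zeta,\varphi_\nu)\otimes\theta_{\psi_\nu}(v).
\end{equation}
\end{proposition}

\begin{proof}
The elliptic law follows by shifting $(k,x)$ in \eqref{eq:hatA}. A modular transformation acts linearly on $(k,l)$ and divides $\lambda,u,u'$ by its automorphy factor. The last exponential in \eqref{eq:poisson} is invariant, and $\widetilde\Phi(k,l)e^{-\pi ik\cdot l}$ is invariant under a congruence subgroup. The factor $f_c$ gives the weight, and the first exponential gives the index.

The norm of $\wh A$ is $O\big(\tau_2^{d/2}\sum|f_c(\lambda+u)|e^{-\pi|\lambda+u|^2/2\tau_2}\big)$, the sum running over the support of $\widetilde\Phi$. If $m_j\cdot u$ is identically zero, then $|m_j\cdot\lambda|\gg\min(1,\tau_2)$ by admissibility. For each other $j$, multiply by a product of unary theta functions which vanishes exactly on the divisors $m_j\cdot(\lambda+u)=0$ that occur. Its norm is at most $|m_j\cdot(\lambda+u)|$ times a power of $\tau_2+\tau_2^{-1}$. So $\wh A$ is a Jacobi function.

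To compute $\db\wh A$, let $v$ at first be an independent variable. The non-holomorphic dependence in \eqref{eq:hatA} is through $\xi:=\sqrt{2\tau_2}(x+b)$, because
\[
(K_k*G)(x+b)=E(\xi):=\int_{V_\R}K_k(y)e^{-\pi(y-\xi)^2}dy .
\]
Put $\xi_j:=\xi\cdot c_j/|c_j|$. Since $\sgn'=2\delta$, we have
\begin{equation}\label{eq:dE}
dE=\sum_j2e^{-\pi\xi_j^2}\,E_j\,d\xi_j ,
\end{equation}
where $E_j$ is the analogous integral over $c_j^\perp$ with the $j$th factor omitted.

For each $j$, write $V=L\oplus V'$ with $L:=\Q c_j$ and $V':=c_j^\perp$. The projections of the other $c_i$ form the basis of $V'$ dual to $(m_i)_{i\ne j}$. Write
\[
\Phi=\sum_\nu\varphi_\nu(x_L)\psi_\nu(k_L+x_L)\Phi_\nu(k',x')
\]
with linearly independent $\varphi_\nu\otimes\psi_\nu$. The $\Phi_\nu$ are then admissible, since $m_i\in V'$ for $i\neq j$. A direct computation shows that \eqref{eq:letter} equals $\sum_x\varphi(x)\,2e^{-\pi\xi^2}\db\xi\;q^{-x^2/2}e(-x\zeta)$. Hence the $j$th term of \eqref{eq:dE} contributes
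\[
\sum_\nu\omega_{\ell,\varphi_\nu}\,\theta_{\psi_\nu}(v_L)\,\wh A(\Phi_\nu),\qquad\ell\cdot z=\zeta\cdot c_j/|c_j| .
\]
By admissibility we may specialize $v$ in this formula. Now iterate it $p$ times, and group the terms by the set of vectors $c_j$ which have been removed. This gives the remaining claims.
\end{proof}

We call \eqref{eq:top} the \emph{symbol}. Every tensor $\sigma(c,\zeta,\varphi)$ is realized as follows. Take a lattice $\Lambda$ containing the support of $\varphi$, and $y_0\in V$ with $m_j\cdot y_0\notin m_j\cdot\Lambda$ for all $j$. Let $\psi$ be the characteristic function of $y_0+\Lambda$. The data $\Phi=\varphi(x)\psi(k+x)$ and $v=0$ are admissible, because $m_j\cdot k\ne0$ on the support. Define
\begin{equation}\label{eq:mu}
\wh\mu(c,\zeta,\varphi):=\wh A/\theta_\psi(0),\qquad\text{so that}\qquad\Delta_d\,\wh\mu(c,\zeta,\varphi)=\sigma(c,\zeta,\varphi)\otimes1 .
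\end{equation}

\begin{proposition}\label{prop:crit}
A mock Jacobi form $F$ of depth at most $d$ lies in $\wh\cA_n$ if and only if $\Delta_pF\in I_p\otimes\cM_n$ for all $p$. In that case it is a $\cJ_n$-linear combination of functions \eqref{eq:mu} of dimension at most $d$.
\end{proposition}

\begin{proof}
The condition is necessary by Proposition \ref{prop:shadow}. If it holds, then $\Delta_dF\in I_d\otimes\cJ_n$. Subtract the corresponding combination of the functions \eqref{eq:mu}. The difference has smaller depth and satisfies the same condition, so induction applies.
\end{proof}

It remains to compare $\wh A$ with \eqref{eq:A}. Let $K_k^+(x)$ be the mean value of $K_k$ on a small ball about $x$. With $\sgn0=0$, expanding the product near $x$ gives
\begin{equation}\label{eq:Kplus}
K_k^+(x)=\sum_ZC_Z\prod_{j\notin Z}\Big(\sgn(c_j\cdot x)+\sgn\big(m_j\cdot\im(k\tau+u)\big)\Big).
\end{equation}
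Here $Z$ runs over the subsets of $\{j:c_j\cdot x=0\}$, and $C_Z$ is the mean value of $\prod_{j\in Z}\sgn(c_j\cdot y)$ on the unit ball. Let $A^+$ be the series \eqref{eq:hatA} with kernel $K_k^+(x)$. Its sums over $x$ are geometric, and it continues to a meromorphic function. We write $\mu:=A^+/\theta_\psi(0)$ in the situation of \eqref{eq:mu}, and give $A^+$ the symbol of $\wh A$.

\begin{lemma}\label{lem:hol}
The functions $A^+$ of dimension at most $d$ span $\cA_n^d$ over $\F_n$. For generic $z$, the holomorphic part of $\wh A(\cdot,z)$ is $A^+(\cdot,z)$. Consequently, every $\cJ_n$-linear relation between the $\wh A$ also holds between the $A^+$.
\end{lemma}

\begin{proof}
Let $\Phi$ equal $e(k\cdot\beta'+x\cdot\beta)$ on $(k_0+\Lambda)\times(x_0+\sum\Z m_j)$ and zero elsewhere. Up to terms with fewer denominators, $A^+$ is then a nonzero constant times a monomial times \eqref{eq:A}, with arguments
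\[
m_j\cdot(u+k_0\tau+\beta)\qquad\text{and}\qquad v+(k_0+x_0)\tau+\beta' .
\]
The support of $\widetilde\Phi$ is $(k_0+\Lambda)\times(\beta+\sum\Z c_j)$. So the data are admissible exactly when no denominator vanishes identically. Every Appell function with $\operatorname{rank}\Lambda=d$ arises in this way. Conversely, after rescaling $c$, every admissible $\Phi$ is a combination of admissible functions of this form, as one sees by splitting the support of $\widetilde\Phi$ into cosets.

If $\operatorname{rank}\Lambda>d$, split $\Lambda$ into cosets of an orthogonal sum, one summand of which spans $\sum\Q m_j$. The other summand contributes factors in $\F_n$. The first claim follows by induction on $d$.

For the second claim, fix $\zeta\in V$ and let $v$ be an independent variable for which \eqref{eq:hatA} converges. Replace $2\tau_2$ in $G$ by $-i(\tau+t)$, where $t\in-\bar\tau+i[0,\infty)$. By \eqref{eq:dE}, the resulting series and its iterated shadows satisfy the differential equations in $t$ which define \eqref{eq:expand}. So the series equals $\wh A(\tau,t)$. As $t\to i\infty$, it tends to $A^+$ by dominated convergence. Both $A^+$ and the coefficient $f_\emptyset$ in \eqref{eq:expand} are meromorphic in $v$, and both are regular at admissible specializations. So they agree there.
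\end{proof}

\section{Proofs of theorems}

Let $n\ge1$, and let $w$ be a word in moving basis letters $\omega_{\ell_1,\varphi_1},\dots,\omega_{\ell_d,\varphi_d}$, belonging to lines $L_1,\dots,L_d$. Let $\rho_j>0$ be the last coordinate of $\ell_j$. Put
\[
V:=L_1\oplus\dots\oplus L_d\subset\R^d,\qquad\zeta:=(\ell_1\cdot z,\dots,\ell_d\cdot z),\qquad c_j:=(\rho_1,\dots,\rho_j,0,\dots,0),
\]
and define
\begin{equation}\label{eq:muw}
\wh\mu_w:=\wh\mu(c,\zeta,\varphi_1\otimes\dots\otimes\varphi_d),\qquad\mu_w:=\mu(c,\zeta,\varphi_1\otimes\dots\otimes\varphi_d).
\end{equation}
For the empty word both functions are $1$. If $k=(k_1\rho_1,\dots,k_d\rho_d)$, then $m_j\cdot k=k_j-k_{j+1}$, where $k_{d+1}=0$. In the proof of Lemma \ref{lem:hol}, multiply all $c_j$ by a sufficiently divisible integer and let $\Lambda$ be their span. This shows that, for any $\zeta$ and $\varphi$, the function $\mu(c,\zeta,\varphi)$ is a combination of chain functions modulo $\cA_n^{d-1}$.

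\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(i)] If $\omega_a$ is fixed, then $X_a\wh\mu_w=0$.
\item[(ii)] If $w'$ is a word in moving letters which is at least as long as $w$, then $(\wh\mu_w)_{w'}=\delta_{w,w'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $z_n$ in $\zeta$ is $c_d$. So the letters attached to a line in $V$ are fixed exactly when that line is orthogonal to $c_d$. The letters in $\db\wh\mu_w$ are attached to the lines $\Q c_j$, and $c_j\cdot c_d=c_j^2>0$. This proves (i).

For (ii), we may assume that $w'$ has length $d$. The ordering $c_1,\dots,c_d$ gives the standard frame and contributes $w$ to the symbol. In any other ordering, some $c_i$ is preceded by a vector of larger index. Let $j>i$ be the largest index which precedes it. The Gram--Schmidt vector $y$ belonging to $c_i$ is supported on the first $j$ coordinates and is orthogonal to $c_j$. Hence $y\cdot c_d=y\cdot c_j=0$, and every word contributed by this ordering contains a fixed letter.
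\end{proof}

\begin{lemma}\label{lem:free}
Let $\cR$ be a commutative ring containing $\wh\cA_n$, to which the derivations $X_a$ for moving letters extend. Suppose that each $F\in\cR$ has only finitely many nonzero iterated images $F_w$. Then $\cR$ is free over the common kernel $\cR_0$ of these derivations, with basis $\{\wh\mu_w\}$.
\end{lemma}

\begin{proof}
All words in this proof consist of moving letters. Let $d$ be the largest length of a word with $F_w\neq0$. Then $F_w\in\cR_0$ for $|w|=d$. By Lemma \ref{lem:chain} (ii), the difference $F-\sum_{|w|=d}F_w\wh\mu_w$ is killed by all words of length $d$. By induction, the $\wh\mu_w$ span $\cR$.

Suppose that $\sum G_w\wh\mu_w=0$ with $G_w\in\cR_0$. Applying a longest word $w$ which occurs gives $G_w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) We apply Lemma \ref{lem:free} to $\cR=\cM_n$, and must show that $\cR_0=\cJ_n\cM_{n-1}$. One inclusion is clear. Let $F\in\cR_0$, so that $\partial F/\partial\bar z_n=0$, and write $z=(z',z_n)$. After multiplying by a Jacobi form, we may assume that $F$ is smooth and that its index has the form $\frac12\eta(z)^2+Q'(z')$, where the linear form $\eta$ involves $z_n$.

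For fixed $(\tau,z')$, the function $F$ is entire in $z_n$. By the elliptic law, it lies in the span of finitely many linearly independent unary theta functions $\theta_1,\dots,\theta_N$ of $\eta(z)$. Choose $p_1,\dots,p_N\in\Q$ such that $D:=\det(\theta_i(\tau,z',p_j))$ is not identically zero. By avoiding a discrete set, we can also ensure that $F$ and its iterated shadows restrict to $z_n=p_j$. Let $D_j$ be $D$ with $p_j$ replaced by $z_n$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
F(\tau,z)=\sum_{j=1}^N\frac{D_j}{D}\,F(\tau,z',p_j).
\end{equation}
Each $D_j/D$ is a Jacobi form. Letters restrict to letters on $z_n=p_j$, so $F(\tau,z',p_j)\in\cM_{n-1}$. This proves the first assertion.

By the Leibniz rule and Lemma \ref{lem:chain} (ii), the product $\wh\mu_w\wh\mu_{w'}$ is the sum of the $\wh\mu_{w''}$ over all shuffles $w''$ of $w$ and $w'$, plus an $\cR_0$-combination of shorter words. In characteristic zero, the shuffle algebra is the polynomial ring on the Lyndon words \cite{Ra}. The second assertion follows.

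(ii) Write $F=\sum G_w\wh\mu_w$ with $G_w\in\cR_0$, and let $\omega_a$ be a fixed basis letter. By hypothesis and Lemma \ref{lem:chain} (i),
\[
0=X_aF=\sum_w(X_aG_w)\,\wh\mu_w .
\]
The derivation $X_a$ preserves $\cR_0=\cJ_n\cM_{n-1}$, so $X_aG_w=0$ by (i). Thus $G_w$ is killed by all $X_a$, fixed or moving, and is a Jacobi form.

(iii) A rational change of coordinates makes finitely many nonconstant letters moving.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\beta_a$ be the coefficient of $d\bar z$ in the moving basis letter $\omega_a$. By the theta decomposition, each $g^*$ is a finite combination of the $\tau_2\beta_a$, with coefficients which are moderate functions of $\tau$ alone. So finite elliptic depth is defined by equations $\partial_{\bar z}F=\sum\beta_aF_a$. We claim that these equations determine the $F_a$. The argument takes place at fixed $\tau$ and uses no transformation law.

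Regard $s=\bar z$ as an independent variable, so that
\[
\beta_a=\text{const}\cdot e^{\pi\ell_a^2(z-s)^2/2\tau_2}\sum_x\varphi_a(x)\,e\big(-x^2\bar\tau/2-x\ell_as\big).
\]
As in \eqref{eq:expand}, $F$ is a combination of iterated integrals of finitely many forms $\beta_a\,ds$, with coefficients holomorphic in $z$. It suffices to show that, for fixed $z$, these iterated integrals are linearly independent. By \cite[Theorem 1]{DDMS}, this holds if the $\beta_a$ lie in a differential field of meromorphic functions of $s$ in which no nontrivial $\C$-linear combination of them is a derivative.

Let $N$ be a common denominator of the $\ell_a^2$. Let $Y\ne0$ be a function of the same form as $\beta_a$, with $\ell^2=1/N$. Then $\beta_a=e_aY^{N\ell_a^2}$, where $e_a$ lies in the field $\mathcal E$ of elliptic functions for a suitable lattice. Put $Z:=Y'/Y$, so that $Z'\in\mathcal E$. Translation by a real period adds a nonzero constant to $Z$. Hence $Z$ is transcendental over $\mathcal E$.

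For $h\in\mathcal E(Z)^\times$ we have $\deg_Zh'\le\deg_Zh$. So for $k\ne0$,
\begin{equation}\label{eq:deg}
\deg_Z(h'+kZh)=\deg_Zh+1 .
\end{equation}
If $Y$ were algebraic of degree $k$ over $\mathcal E(Z)$, its norm $h$ would satisfy $h'=kZh$. This contradicts \eqref{eq:deg}, so $Y$ is transcendental.

Suppose that a nontrivial combination of the $\beta_a$ is a derivative in $\mathcal E(Z,Y)$. The $\beta_a$ with a given $\ell_a$ are linearly independent. Expanding in Laurent series in $Y$, we therefore find $k>0$ and $h\in\mathcal E(Z)$ with $h'+kZh\in\mathcal E^\times$. By \eqref{eq:deg}, $h$ has degree $-1$, so it has a pole at a monic irreducible $P\in\mathcal E[Z]$. Since $P'$ is nonzero and of smaller degree, $h'$ has a pole of higher order at $P$. This is a contradiction, and the claim follows.

Thus the $X_a$ extend to derivations of the ring of functions of finite elliptic depth. Lemma \ref{lem:free} gives $F=\sum G_w\wh\mu_w$. If \eqref{eq:mock} holds with nonconstant letters, then $F_a=X_aF=\sum G_wX_a\wh\mu_w$. By Lemma \ref{lem:chain} (i),
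\[
0=\db F-\sum_wG_w\,\db\wh\mu_w=\sum_w(\partial_{\bar\tau}G_w)\,\wh\mu_w\,d\bar\tau .
\]
The functions $\partial_{\bar\tau}G_w$ are meromorphic in $z$. Applying a longest word at fixed $\tau$, as in Lemma \ref{lem:free}, shows that they all vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:id}]
(i) Consider a relation between functions $A_i^+$ of dimension at most $d$. After clearing denominators, it has the form
\[
\sum_iq^{\alpha_i}e(\beta_i\cdot z)\,g_iA_i^+=0
\]
with holomorphic Jacobi forms $g_i$. Fix a generic $z$, and group the terms by $\alpha_i$ and by the weight of $g_i\wh A_i$. By Lemma \ref{lem:hol} and Proposition \ref{prop:unique} (ii), the sum $\sum e(\beta_i\cdot z)g_i\wh A_i(\cdot,z)$ over each group vanishes. So do its iterated shadows. The letters involved remain independent at $z$, and hence
\[
\sum_iq^{\alpha_i}e(\beta_i\cdot z)\,g_i\,\Delta_d\wh A_i=0
\]
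at $z$. The coefficients of this tensor are meromorphic, so it vanishes identically. The symbol is therefore a well-defined map $\cA_n^d\to\F_n\otimes I_d$, and it is zero on $\cA_n^{d-1}$.

Choose functions $\wh\mu_\nu$ as in \eqref{eq:mu} whose symbols form a basis of $I_d$. For each $\wh A$ of dimension $d$, there are Jacobi forms $J_\nu$ such that $\wh A-\sum J_\nu\wh\mu_\nu$ has depth less than $d$. Proposition \ref{prop:crit} and Lemma \ref{lem:hol} give $A^+-\sum J_\nu\mu_\nu\in\cA_n^{d-1}$. So the $\mu_\nu$ span the quotient, and
\begin{equation}\label{eq:gr}
\cA_n^d/\cA_n^{d-1}\cong\F_n\otimes I_d .
\end{equation}

(ii) The symbol of an orthogonal sum of data is the shuffle product of the symbols. Hence $I:=\bigoplus I_d$ is a subalgebra of the shuffle algebra on $\Omega$, and \eqref{eq:gr} identifies the graded ring of $\cA_n$ with $\F_n\otimes I$. Grouping the orderings of $c$ by the set of their first $p$ elements shows that $I_d\subset I_p\otimes I_{d-p}$. So $I$ is a commutative connected graded Hopf algebra in characteristic zero. By the Hopf--Leray theorem \cite{MM}, such an algebra is a polynomial ring. Lifts of its generators freely generate $\cA_n$.

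(iii) Apply Lemma \ref{lem:free} to $\cR=\wh\cA_n$. Restricting $\wh A$ to $z_n=p\in\Q$ multiplies $\Phi$ by a character, and the new data are admissible for $p$ outside a discrete set. So \eqref{eq:cramer} gives $\cR_0=\cJ_n\wh\cA_{n-1}$. By Lemma \ref{lem:hol}, the $\mu_w$ span $\cA_n$ over $\F_n\cA_{n-1}$.

By \eqref{eq:gr}, $\cA_{n-1}$ has a basis $\{\mu_\nu\}$ whose symbols $\sigma_\nu$ are linearly independent tensors in fixed letters. We claim that the symbols of the products $\mu_w\mu_\nu$ are linearly independent. In a relation, let $d$ be the largest length of a word $w$ which occurs. Keep only the words which begin with $d$ moving letters. By Lemma \ref{lem:chain} (ii), what remains is a nontrivial relation between the tensors $w\otimes\sigma_\nu$ with $|w|=d$, which is impossible. By (i), the $\mu_w\mu_\nu$ are linearly independent over $\F_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
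Expand the product in \eqref{eq:Theta} into $2^d$ terms. Convolve each term with the Gaussian $e^{-\pi|y|^2}$ on the negative plane spanned by its $d$ vectors, and call the sum $E$. Define $\wh\Theta$ by \eqref{eq:Theta} with the kernel $E\big(\sqrt{2\tau_2}(x+\im\iota z/\tau_2)\big)$.

Funke and Kudla \cite[Main Theorem and Section 4]{FK} prove that $E(\sqrt2x)e^{-\pi x^2}$ is, up to a constant, the integral of the Kudla--Millson Schwartz form over a compact cube. It is therefore a Schwartz function with Gaussian decay, of weight $(d_++d)/2$ for the Weil representation. So $\wh\Theta$ is moderate, of this weight and of index $(\iota z)^2/2$.

Formula \eqref{eq:dE} applies to each of the $2^d$ terms. The terms containing $c_j$, or $c_j'$, combine to give the kernel on its orthogonal complement for the projections of the other $d-1$ pairs. These are again in good position. Now iterate as in Proposition \ref{prop:shadow}, giving the span of the removed vectors the negative of the form of $U$. This shows that $\wh\Theta$ has depth at most $d$ and that $\Delta_p\wh\Theta\in I_p\otimes\cM_n$. By Proposition \ref{prop:crit}, $\wh\Theta$ is a combination of functions \eqref{eq:mu} of dimension at most $d$.

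We take holomorphic parts as in Lemma \ref{lem:hol}. The bound $E(\xi)\ll\min(1,e^{\pi\xi^2/2-\delta\|\xi\|^2})$, with $\delta>0$ and $\|\cdot\|$ a Euclidean norm, justifies the passage to the limit. Expand the limiting kernel as in \eqref{eq:Kplus}. The holomorphic part of $\wh\Theta$ is then $\Theta$, plus constant multiples of series \eqref{eq:Theta} on orthogonal complements of some of the $c_j$ and $c'_j$. By induction on $d$, we get $\Theta\in\cA_n^d$.

For the second assertion, consider a tensor $\sigma(c,\zeta,\varphi)$. Choose $y\in V$ with $y\cdot c_j\neq0$ for all $j$, and introduce a new variable $z_{n+1}$. Theorem \ref{thm:main} (ii) applies to $\wh\mu(c,\zeta+z_{n+1}y,\varphi)$. Its symbol is therefore a combination of the symbols of the $\wh\mu_w$ with $|w|=d$, and the coefficients are constants by Lemma \ref{lem:chain} (ii). Now set $z_{n+1}=0$ in the letters. We find that $I_d$ is spanned by symbols belonging to bases as in \eqref{eq:muw}. The assertion follows from \eqref{eq:gr} and induction on $d$.
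\end{proof}

For the last theorem let $n=0$. Let $\St(V)$ be the $\C$-span of the rational functions $f_c$. Linear relations between the $f_c$ are partial fraction identities. Put
\begin{equation}\label{eq:H}
\mathcal H_d:=\bigoplus_V\big(\St(V)\otimes S(V)\big)_{\mathrm O(V)},
\end{equation}
where $V$ runs over the isometry classes of positive definite rational spaces of dimension $d$, and the subscript denotes coinvariants. We show below that $f_c\otimes\varphi\mapsto\sigma(c,0,\varphi)$ defines a surjection $\mathcal H_d\to I_d$. The \emph{elementary} relations are those which hold in $\mathcal H_d$. By \eqref{eq:gr}, Theorem \ref{thm:const} (iii) says that this surjection is injective for $d\le2$ and not for $d=3$.

\begin{lemma}\label{lem:hom}
Put $M:=\det\otimes\,S(V)$, and regard $\mathrm O(V)$ as a discrete group.
\begin{enumerate}
\item[(i)] If $\dim V=2$, then $H_i(\mathrm{SO}(V),M)=0$ for $i>0$.
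\item[(ii)] If $V=\Q^3$ with the standard form, then $H_1(\mathrm O(V),M)\ne0$ and $H_2(\mathrm O(V),M)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify $S(V)$ with the restricted tensor product of the spaces $S(V_p)$ of locally constant, compactly supported functions on $V\otimes\Q_p$.

(i) The group $T=\mathrm{SO}(V)$ is the group of norm one elements of an imaginary quadratic field. Its finite adelic points form a product $T^0\times\bigoplus_{p\text{ split}}\Z$ with $T^0$ compact. A torsion-free subgroup $T'\subset T$ of finite index embeds in the second factor.

At a split prime, the generator of $\Z$ acts on $V_p\cong\Q_p^2$ by $(x,y)\mapsto(px,y/p)$. It preserves no nonempty compact open set, so it has no eigenvector in $S(V_p)$. Thus each submodule of $S(V_p)$ is torsion-free, and hence flat, over $\C[\Z]$.

Each $T^0$-eigenspace of $S(V)$ is a tensor product of local eigenspaces. It is therefore flat over the group ring of any finitely generated subgroup of $\bigoplus\Z$. Twisting by a character preserves flatness. So every finitely generated subgroup of $T'$ has no higher homology with coefficients in $S(V)$. The claim follows by passing to the direct limit, and then to $T$.

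(ii) Identify $V$ with the pure quaternions in Hamilton's algebra $B$ over $\Q$, so that $\Gamma:=\mathrm{SO}(V)=B^\times/\Q^\times$. Since $\mathrm O(V)=\Gamma\times\{\pm1\}$, we need classes in $H_1(\Gamma,S(V))$ and $H_2(\Gamma,S(V))$ which are odd under $x\mapsto-x$.

We use the homology of smooth representations of totally disconnected unimodular groups. Shapiro's lemma and the K\"unneth formula hold for it, as one sees by resolving with copies of $C_c^\infty$. The group $\Gamma$ is discrete and cocompact in $\mathbf G:=\mathrm{SO}(V)(\Af)=\prod'_pG_p$. Hence
\[
H_i(\Gamma,S(V))=H_i\big(\mathbf G,S(V)\otimes C^\infty(\Gamma\backslash\mathbf G)\big).
\]
Let $\chi$ be either the trivial character, or the quadratic character of $\Q(\sqrt2)$ composed with $\Nrd$. In both cases it is a direct summand of $C^\infty(\Gamma\backslash\mathbf G)$, and it is trivial on $G_7$ and $G_{17}$. So for $\Sigma\subset\{7,17\}$, the group $H_{|\Sigma|}(\Gamma,S(V))$ has the summand
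\begin{equation}\label{eq:kunneth}
\bigotimes_{p\in\Sigma}H_1\big(G_p,S(V_p)\big)\otimes H_0\big(\mathbf G^\Sigma,S(V^\Sigma)\otimes\chi\big),
\end{equation}
where the superscript omits the primes in $\Sigma$.

Let $p\in\{7,17\}$, so that $2$ is a square in $\Q_p$. The set of $x\in V_p$ with $\Nrd x\in-2(1+p\Z_p)$ is open and closed. It is isomorphic to $(1+p\Z_p)\times G_p/T_p$, where $T_p\cong\Q_p^\times$ is a split torus. So $H_1(G_p,S(V_p))$ has the summand $C^\infty(1+p\Z_p)\otimes H_1(T_p,\C)$, and $H_1(T_p,\C)=\C$. The map $x\mapsto-x$ acts through the Weyl element, which inverts $T_p$. Hence this summand is odd.

For $\Sigma=\{7\}$ and trivial $\chi$, evaluation at $0$ is a nonzero even functional on the last factor of \eqref{eq:kunneth}. This gives an odd class in $H_1$.

For $\Sigma=\{7,17\}$ and nontrivial $\chi$, we need an odd functional. For each $p\notin\Sigma$, choose $x_p\in V_p$ whose square in $B_p$ is $2$. This is possible at $p=2$ because $\Q_2(\sqrt2)$ is a field. For odd $p$, choose $x_p$ integral. The character $\chi$ is trivial on the stabilizer $T_p$ of $x_p$, so we may define the nonzero functional
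\[
\lambda_p(\varphi):=\int_{G_p/T_p}\varphi(gx_pg^{-1})\chi(g)\,dg .
\]
Its parity is $\chi(j)$, where $j\in B_p^\times$ anticommutes with $x_p$.

For odd $p$, the integral points of the orbit form one $\mathrm{GL}_2(\Z_p)$-orbit, and $\chi$ is trivial on that group. So $\lambda_p$ is nonzero on the characteristic function of $\Z_p^3$. In particular it is even, and the product of the suitably normalized $\lambda_p$ is defined. For $p=2$, the algebra $B_2$ is a division algebra, so $j^2$ is not a norm from $\Q_2(\sqrt2)$. Since $-1$ is a norm, $\Nrd j=-j^2$ is not. Thus $\lambda_2$ is odd, and $\prod\lambda_p$ is the required functional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
(i) A form as in Theorem \ref{thm:main} (ii) satisfies the condition of Proposition \ref{prop:crit}. Setting $z=0$ maps $\sigma(c,\zeta,\varphi)$ to $\sigma(c,0,\varphi)$, so the value at $z=0$ satisfies it too.

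Conversely, by Proposition \ref{prop:crit} it suffices to extend each $\wh\mu(c,0,\varphi)$ to a form of index $0$. Choose $y\in V$ with $y\cdot c_j\ne0$ for all $j$, and let $\theta$ be the theta function of a lattice in $V$. Then $\wh\mu(c,zy,\varphi)\,\theta(zy)/\theta(0)$ has index $0$ and satisfies \eqref{eq:mock} with moving letters. Since $m_j\cdot k\neq0$ throughout \eqref{eq:mu}, it and its iterated shadows are defined at $z=0$.

(iii) Given a frame, take the iterated residue of $f_c$ along its coordinates, beginning with the last. The result is $1$ for each Gram--Schmidt frame of $c$. It changes sign with each frame vector, and it is $0$ for frames belonging to other flags. Hence $\sigma(c,0,\varphi)$ depends linearly on $f_c$, and the map $\mathcal H_d\to I_d$ is well defined.

An element of $\St(V)$ whose iterated residues all vanish has no poles, by induction on $d$. It has negative degree, so it is zero. Thus the residues embed $\St(V)$ in $\det\otimes\,\C[\text{complete flags}]$, and they send $f_c$ to the apartment of $c$. By the Solomon--Tits theorem \cite{So}, the building of $V$ has reduced homology only in top degree, and the apartments span it. By Witt's theorem,
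\[
\bigoplus_V\big(\C[\text{complete flags}]\otimes M\big)_{\mathrm O(V)}=\Omega^{\otimes d}.
\]
Complete flags have finite stabilizers, so $\C[\text{complete flags}]\otimes M$ has no higher homology.

For $d=1$ there is nothing to prove. For $d=2$, the exact sequence
\[
0\to\St(V)\otimes S(V)\to\C[\text{lines}]\otimes M\to M\to0
\]
and Lemma \ref{lem:hom} (i) show that $\mathcal H_2\to I_2$ is injective. They also give $\Omega^{\otimes2}/I_2=\bigoplus_VM_{\mathrm O(V)}$.

For $d=3$ we have the exact sequence
\[
0\to\St(V)\otimes S(V)\to\C[\text{complete flags}]\otimes M\to\big(\C[\text{lines}]\oplus\C[\text{planes}]\big)\otimes M\to M\to0 .
\]
The stabilizer of a line or a plane contains a group $\mathrm{SO}(V')$, $\dim V'=2$, with finite index. By Shapiro's lemma and Lemma \ref{lem:hom} (i), neither of the two middle terms has higher homology. The long exact sequences give
\begin{equation}\label{eq:exotic}
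\ker(\mathcal H_3\to I_3)\cong\bigoplus_VH_2(\mathrm O(V),M),\qquad\frac{(\Omega\otimes I_2)\cap(I_2\otimes\Omega)}{I_3}\cong\bigoplus_VH_1(\mathrm O(V),M).
\end{equation}
Both spaces are nonzero by Lemma \ref{lem:hom} (ii). The first proves (iii).

(ii) By the second isomorphism in \eqref{eq:exotic}, there is a tensor $\sigma=\sum\omega_a\otimes\sigma_a$ with $\sigma_a\in I_2$ and $\sigma\notin I_3$. By \eqref{eq:mu}, there are $F_a\in\wh\cA_0$ of weight one with $\Delta_2F_a=\sigma_a\otimes1$. Let $g\neq0$ be a modular form of large weight which clears the denominators of the $F_a$ and vanishes to high order at the cusps.

Then $g\sum\omega_aF_a$ is a $(0,1)$-form of class $C^1$ on a compact modular curve, smooth away from the cusps. It takes values in a line bundle with vanishing $H^1$. So it equals $\db F'$ for a moderate function $F'$. The form $F:=F'/g$ satisfies \eqref{eq:mock} and has $\Delta_3F=\sigma\otimes1$. By Proposition \ref{prop:crit}, it does not lie in $\wh\cA_0$.
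\end{proof}

\end{document}
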